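# A one-integral proof of the sharp Hardy–Kato inequality in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp inequality of Alvino, Ferone and Volpicelli, which interpolates between Hardy's inequality and Kato's trace inequality. Its ground state is a power of $|z|$ times the Newtonian potential of a half-line with power density. In this form, positivity and smoothness are immediate, the equation follows from the product rule, and the sharp constant is a quotient of two beta integrals. The proof uses no ordinary differential equation, hypergeometric function, maximum principle or Fourier transform.

## 1. The theorem

Let $n\ge3$ and $\Omega=\mathbb R^{n-1}\times(0,\infty)$. Write $z=(x,t)$, $r=|z|$ and $e=(0,\dots,0,1)$.

Call a real, weakly differentiable function $u$ on $\Omega$ *admissible* if $\nabla u\in L^2(\Omega)$ and $u$ vanishes at infinity, in the sense that $\{|u|>\delta\}$ has finite measure for every $\delta>0$. The latter condition holds if $u(z)\to0$ as $|z|\to\infty$, or if $u\in L^p(\Omega)$ for some $p<\infty$. Boundary values are understood as traces.

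**Theorem** (Alvino–Ferone–Volpicelli [1, Theorem 1.1]). *Let $2\le\beta<n$ and*

$$
H=2\,\frac{\Gamma\big(\frac{n+\beta}{4}-\frac12\big)\,\Gamma\big(\frac{n-\beta}{4}+\frac12\big)}{\Gamma\big(\frac{n+\beta}{4}-1\big)\,\Gamma\big(\frac{n-\beta}{4}\big)}.
$$

*Every admissible $u$ satisfies*

$$
\int_\Omega|\nabla u|^2\,dz\;\ge\;\frac{(\beta-2)^2}{4}\int_\Omega\frac{u^2}{|z|^2}\,dz+H\int_{\partial\Omega}\frac{u^2}{|x|}\,dx. \tag{1}
$$

*The constant $H$ cannot be increased, and equality holds only for $u=0$.*

The case $\beta=2$ is Kato's inequality with its sharp constant [9]; see also [4, 8].

## 2. Earlier proofs, and what is new

The difficulty lies in finding a *ground state*: a positive, homogeneous solution of the Euler–Lagrange equation of (1), regular on the positive $t$-axis, whose normal derivative on $\partial\Omega$ can be computed. I know of two earlier routes.

**Hypergeometric functions.** In [1], separation of variables gives the ground state as a difference of two hypergeometric series. Both diverge on the axis. The constant $H$ is found by making the singularities cancel, separately for $n=3$ and $n>3$. The inequality then follows from a calibration in $n+1$ variables.

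Tzirakis [13] and Nguyen [12], who prove weighted versions, replace the calibration by the simpler ground state substitution. The hypergeometric construction remains. In [12], finiteness on the axis takes an induction with l'Hôpital's rule (Lemma 2.1), and positivity takes a maximum principle and barrier argument (Proposition 3.2). The November 2026 magnetic generalization of Castro and Zuniga [3] also goes through an ODE and hypergeometric identities. For a Finsler version, see [2].

**The fractional Laplacian.** Fall and Felli [7, Proposition 2.3] compute a Robin eigenvalue on the hemisphere. For $2<\beta<n$, their result is the angular form of (1). They use an eigenfunction expansion and a homogeneous harmonic function from Fall [6, Lemma 3.1]. That function is the Poisson extension of a power of $|x|$, and its normal derivative comes from the Fourier-analytic formula for the fractional Laplacian of a power.

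**What is new.** The theorem is known, and the contribution here is its proof. For every $\beta\in[2,n)$ we take as ground state

$$
\varphi(z)=|z|^{\frac{\beta-2}{2}}\int_0^\infty\frac{s^{\frac{n-\beta}{2}-1}}{|z+se|^{n-2}}\,ds. \tag{2}
$$

The integrand is positive and harmonic in $z$, and its pole $-se$ lies outside $\overline\Omega$. There is therefore no singularity to cancel and no positivity lemma to prove. Unlike a Poisson integral, (2) can be differentiated under the integral sign on $\partial\Omega\setminus\{0\}$ itself. The same computation covers all $n$ and $\beta$.

For $\beta=2$, formula (2) is recorded in the introduction of [1] as a superposition of Escobar's extremals [5], but it is not used in the proof there. That remark is my starting point. The additional observation is that changing the density and multiplying by a compensating power of $|z|$ creates exactly the interior Hardy term. Integrals of this type are classical representations of Legendre functions, but to my knowledge the full theorem has not been proved from (2) before. The other devices below are standard: the Jacobi–Picone completion of the square, a logarithmic cutoff, and truncation.

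## 3. Proof

Put

$$
m=\frac{n-2}{2},\qquad \gamma=\frac{\beta-2}{2},\qquad a=\frac{m-\gamma}{2},\qquad b=\frac{m+\gamma}{2}.
$$

Then $a,b>0$, $a+b=m$, and

$$
H=\frac{2\,\Gamma(a+\frac12)\,\Gamma(b+\frac12)}{\Gamma(a)\,\Gamma(b)}.
$$

We use Euler's beta integral in the form

$$
\int_0^\infty\frac{s^{2p-1}\,ds}{(\rho^2+s^2)^{p+q}}=\frac{\Gamma(p)\Gamma(q)}{2\,\Gamma(p+q)}\,\rho^{-2q}\qquad(p,q,\rho>0). \tag{3}
$$

### Step 1. The ground state

As in (2), let

$$
h(z)=\int_0^\infty s^{2a-1}|z+se|^{-2m}\,ds,\qquad \varphi=r^\gamma h.
$$

On any compact set disjoint from the half-line $\{-se:s\ge0\}$ we have $|z+se|\ge c(1+s)$ for some $c>0$. On such a set, the integrand and each of its $z$-derivatives are $O\big(s^{2a-1}(1+s)^{-2m}\big)$. This bound is integrable because $0<a<m$, so we may differentiate under the integral sign.

Since $2m=n-2$, the function $h$ is positive, smooth and harmonic in a neighbourhood of $\overline\Omega\setminus\{0\}$. Rescaling $s$ shows that $h$ is homogeneous of degree $2a-2m=-(m+\gamma)$. Hence $\varphi$ is homogeneous of degree $-m$.

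We have $\Delta h=0$, $\;z\cdot\nabla h=-(m+\gamma)h$ and $\Delta r^\gamma=\gamma(\gamma+2m)r^{\gamma-2}$. The product rule gives

$$
\Delta\varphi=\big[\gamma(\gamma+2m)-2\gamma(m+\gamma)\big]\frac{\varphi}{r^2}=-\gamma^2\frac{\varphi}{r^2}. \tag{4}
$$

For $x\ne0$, formula (3) and $\Gamma(m+1)=m\Gamma(m)$ give

$$
h(x,0)=\int_0^\infty\frac{s^{2a-1}\,ds}{(|x|^2+s^2)^{m}}=\frac{\Gamma(a)\Gamma(b)}{2\,\Gamma(m)}\,|x|^{-2b},
$$

$$
-\partial_th(x,0)=2m\int_0^\infty\frac{s^{2a}\,ds}{(|x|^2+s^2)^{m+1}}=\frac{\Gamma(a+\frac12)\Gamma(b+\frac12)}{\Gamma(m)}\,|x|^{-2b-1}.
$$

Divide the second line by the first. Since $\partial_tr=0$ when $t=0$, we obtain

$$
-\frac{\partial_t\varphi}{\varphi}=-\frac{\partial_th}{h}=\frac{H}{|x|}\qquad\text{on }\partial\Omega\setminus\{0\}. \tag{5}
$$

### Step 2. Completing the square

Let $V=\nabla\varphi/\varphi$. This field is smooth on $\overline\Omega\setminus\{0\}$ and homogeneous of degree $-1$, so $|V|\le C/r$. By (4), $\operatorname{div}V=-|V|^2-\gamma^2/r^2$. Thus, for $u\in C_c^\infty(\overline\Omega)$,

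$$
|\nabla u|^2=\gamma^2\frac{u^2}{r^2}+\operatorname{div}(u^2V)+|\nabla u-uV|^2.
$$

Integrate over $\Omega\cap\{r>\delta\}$ and apply the divergence theorem. On the flat boundary the outer normal is $-e$, and $-e\cdot V=H/|x|$ by (5). The hemisphere $r=\delta$ contributes $O(\delta^{n-2})$. Letting $\delta\to0$ gives

$$
\int_\Omega|\nabla u|^2=\gamma^2\int_\Omega\frac{u^2}{r^2}+H\int_{\partial\Omega}\frac{u^2}{|x|}+\int_\Omega|\nabla u-uV|^2. \tag{6}
$$

This proves (1) for $u\in C_c^\infty(\overline\Omega)$.

### Step 3. Sharpness

Fix a nonzero $\eta\in C_c^\infty(\mathbb R)$. For $\varepsilon>0$ let

$$
u_\varepsilon=\eta(\varepsilon\log r)\,\varphi\in C_c^\infty(\overline\Omega).
$$

Then $|\nabla u_\varepsilon-u_\varepsilon V|=\varepsilon\,|\eta'(\varepsilon\log r)|\,\varphi/r$. Let $S$ be the upper unit hemisphere and $\partial S$ its equator. Since $\varphi^2$ is homogeneous of degree $2-n$, polar coordinates give

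$$
\int_\Omega|\nabla u_\varepsilon-u_\varepsilon V|^2=\varepsilon\int_S\varphi^2\int_{\mathbb R}(\eta')^2,
\qquad
\int_{\partial\Omega}\frac{u_\varepsilon^2}{|x|}=\frac1\varepsilon\int_{\partial S}\varphi^2\int_{\mathbb R}\eta^2.
$$

By (6), the difference between the two sides of (1) tends to $0$ as $\varepsilon\to0$, while the boundary integral tends to infinity. So (1) fails if $H$ is replaced by any larger number.

### Step 4. All admissible functions, and equality

We use only the following basic facts about Sobolev functions (see [10, 11]).

- A function with gradient in $L^2(\Omega)$ lies in $H^1$ of every half-ball, and so has a trace.
- The space $C_c^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$, and the trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is continuous.
- Truncations obey the chain rule and commute with traces, and $\nabla u=0$ a.e. on $\{u=0\}$.

Let (6′) denote (6) with "$\ge$" in place of "$=$". Suppose that each $u_k$ satisfies (6′), that $\nabla u_k\to\nabla u$ in $L^2(\Omega)$, and that $u_k\to u$ a.e. both in $\Omega$ and on $\partial\Omega$. Then $u$ satisfies (6′), by Fatou's lemma along a subsequence whose gradients converge a.e. By density, (6′) therefore holds on $H^1(\Omega)$.

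For admissible $u$, take

$$
u_k=\operatorname{sgn}(u)\,\min\{(|u|-1/k)_+,\,k\}.
$$

Each $u_k$ is bounded, vanishes outside a set of finite measure, and has gradient $\mathbf 1_{\{1/k<|u|<k+1/k\}}\nabla u$. So $u_k\in H^1(\Omega)$, and $u_k\to u$ in the sense just described. Hence (6′), and with it (1), holds for every admissible $u$.

Finally, suppose that equality holds in (1). Then (6′) forces $\varphi\,\nabla(u/\varphi)=\nabla u-uV=0$, so $u=c\varphi$ for a constant $c$. By homogeneity, $\int_{\partial\Omega}\varphi^2/|x|=\infty$, whereas (1) shows that $\int_{\partial\Omega}u^2/|x|<\infty$. Therefore $c=0$. ∎
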